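\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cf}{{\rm cf}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\ran}{{\rm ran}}
\newcommand{\UB}{{\rm UB}}
\newcommand{\ADS}{{\rm ADS}}
\newcommand{\AF}{{\rm AF}}
\newcommand{\Col}{{\rm Col}}
\newcommand{\Add}{{\rm Add}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\chang}{(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)}

\usepackage{hyperref}

\begin{document}

\title{Usuba's principle $\UB_\lambda$ and the continuum function}
\author{Claude}
\date{Autonomous unpublished manuscript}

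\begin{abstract}
We show that $\UB_\lambda$ is equivalent to $\ADS_\lambda$ at every singular strong limit cardinal $\lambda$. If $\lambda$ is singular and not strong limit, then $\UB_\lambda$ holds unless the continuum function is eventually constant below $\lambda$. Relative to large cardinals, both results are optimal, $\UB_{\aleph_\omega}$ is consistent with $\chang$, and $\UB_\lambda$ can fail at all singular cardinals simultaneously.
\end{abstract}

\maketitle

\section{Introduction}
The principle $\UB_\lambda$ is due to Usuba \cite{usuba}, who proved it for regular uncountable $\lambda$ and derived it from $\ADS_\lambda$ for singular $\lambda$.\footnote{The definitions are recalled in Section \ref{per}.} Golshani and Shelah \cite[Theorem 3.1]{gs} showed that it can fail. They isolated a combinatorial statement, their clause (e), which follows from instances of Chang's conjecture such as $\chang$. For a singular strong limit $\lambda$, they proved that (e) implies $\neg\UB_\lambda$, and that the converse holds if $\cf(\lambda)$ is not a J\'onsson cardinal. This leads to the following question.

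\begin{question}\label{q}
Are the two hypotheses on $\lambda$ needed? Is $\UB_\lambda$ strictly weaker than $\ADS_\lambda$?
\end{question}

We show that the hypothesis on $\cf(\lambda)$ can be removed, and that the strong limit hypothesis cannot. For a singular $\lambda$ there are three cases.
\begin{enumerate}
\item If $\lambda$ is strong limit, then $\UB_\lambda$, $\ADS_\lambda$ and the negation of (e) are equivalent.
\item If $\lambda$ is not strong limit and the continuum function is not eventually constant below $\lambda$, then $\UB_\lambda$ holds.
\item If the continuum function is eventually constant below $\lambda$, then $\UB_\lambda$ can hold and can fail, with the same continuum function below $\lambda$, and with $\ADS_\lambda$ false in both models.
\end{enumerate}
The first two statements are theorems of ZFC, see Theorem \ref{thm1}. The third is part of Theorem \ref{thm3}, which treats every singular cardinal and every Easton function below it, over a model of GCH in which $\UB_\lambda$ fails for all singular $\lambda$. It also shows that every Easton function which makes $\lambda$ not strong limit is compatible with $\UB_\lambda$ together with (e). In Theorem \ref{thm2} we show that even $\chang$ does not refute $\UB_{\aleph_\omega}$.

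The paper has four further sections. Section \ref{per} collects the background and proves two combinatorial lemmas, Section \ref{zfc} contains the ZFC results, and Sections \ref{cc} and \ref{global} contain the consistency results.

\section{Some preliminaries}\label{per}
We first recall the principles that we compare.

\begin{definition}
Let $\lambda$ be an uncountable cardinal.
\begin{enumerate}
\item (\cite{usuba}) $\UB_\lambda$ asserts that for some $f:[\lambda^+]^{<\omega}\to\lambda^+$, any two $f$-closed sets $x,y\subseteq\lambda^+$ with $x\cap\lambda=y\cap\lambda$ unbounded in $\lambda$ are comparable under inclusion.
\item (\cite[p.~440]{proper}) $\ADS_\lambda$ asserts that there are unbounded sets $A_\alpha\subseteq\lambda$, for $\alpha<\lambda^+$, such that for every $\beta<\lambda^+$ there is $g:\beta\to\lambda$ for which the sets $A_\alpha\setminus g(\alpha)$, $\alpha<\beta$, are pairwise disjoint.
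\end{enumerate}
\end{definition}

\begin{lemma}\label{usu} (\cite{usuba}, see also \cite[Sections 1 and 2]{gs})
\begin{enumerate}
\item $\UB_\lambda$ holds if $\lambda$ is regular or $\ADS_\lambda$ holds.
\item Let $\chi$ be a large enough regular cardinal and let $\lhd$ well-order $H(\chi)$. Suppose $M\cap\lambda^+$ and $N\cap\lambda^+$ are comparable under inclusion whenever $M,N\prec(H(\chi),\in,\lhd,\lambda)$ and $M\cap\lambda=N\cap\lambda$ is unbounded in $\lambda$. Then $\UB_\lambda$ holds.
\end{enumerate}
\end{lemma}

A \emph{transversal} of a sequence of sets is a one-to-one choice function.

\begin{definition}
Suppose $\cf(\lambda)\le\theta<\lambda$. The principle $\AF_\lambda(\theta)$ (for ``almost free'') asserts that there is a sequence $\langle U_\alpha:\alpha<\lambda^+\rangle$ of subsets of $\lambda$ of size at most $\theta$, every proper initial segment of which has a transversal. We write $\AF_\lambda$ for $\AF_\lambda(\cf(\lambda))$.
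\end{definition}

\begin{remark}\label{basic}
\begin{enumerate}
\item The principle becomes weaker as $\theta$ grows. To verify it, it suffices to find choice functions whose fibers have size at most $\theta$, since we may replace $U_\alpha$ by $U_\alpha\times\theta$ and identify $\lambda\times\theta$ with $\lambda$.
\item For singular $\lambda$, $\ADS_\lambda$ implies $\AF_\lambda$: shrink each $A_\alpha$ to an unbounded set of order type $\cf(\lambda)$.
\item Clause (e) of \cite[Theorem 3.1]{gs} denies the existence of sets $U_\alpha$, $\alpha<\lambda^+$, of size $\cf(\lambda)$,\footnote{The statement in \cite{gs} mentions only the size of $U_\alpha\cap\lambda$. The bound on $|U_\alpha|$ is used in the proof there.} with $U_\alpha\cap\lambda$ unbounded in $\lambda$, such that for each $\beta<\lambda^+$ the sequence $\langle U_\beta\times(U_\alpha\cap\lambda):\alpha<\beta\rangle$ has a transversal. By (1), clause (e) is equivalent to $\neg\AF_\lambda$. Clauses (a)--(d) of that theorem imply (e) without any assumption on cardinal arithmetic. In particular, $\chang$ implies $\neg\AF_{\aleph_\omega}$.
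\end{enumerate}
\end{remark}

We use the transfer principle $\chang$ in the following standard form (see \cite[Section 1]{eskew}): for every $F:[\aleph_{\omega+1}]^{<\omega}\to\aleph_\omega$ there is an uncountable $X\subseteq\aleph_{\omega+1}$ such that $F''[X]^{<\omega}$ is countable. We also need a theorem of Shelah on trees.

\begin{theorem}\label{tree} (\cite[Claim 3.4]{sh430}, see also \cite[Section 2.1]{cs})
Suppose $\theta_{n+1}=\min\{\theta:2^\theta>2^{\theta_n}\}$ for all $n<\omega$, and $\sum_n\theta_n<2^{\theta_0}$. Then each $\theta_{n+1}$ is regular, and for infinitely many $n$ the following holds: for every regular $\chi\le2^{\theta_n}$ there is a tree of size less than $\theta_{n+1}$ with at least $\chi$ branches of length $\theta_n$.
\end{theorem}

The next lemma extends the implication from $\UB_\lambda$ to the negation of (e) in \cite{gs}, which is the case $\theta=\cf(\lambda)$. The idea of coding by ordinals below $\lambda$ the functions that an ordinal $\alpha<\lambda^+$ induces on bounded subsets of $\lambda$ is taken from that paper.

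\begin{lemma}\label{code}
Let $\lambda$ be a singular strong limit cardinal and $\cf(\lambda)\le\theta<\lambda$. Suppose $\mathcal F$ is a family of at most $\theta$ functions from $[\lambda^+]^{<\omega}$ to $\lambda^+$, and any two $\mathcal F$-closed sets $x,y\subseteq\lambda^+$ with $x\cap\lambda=y\cap\lambda$ unbounded in $\lambda$ are comparable. Then $\AF_\lambda(\theta)$ holds.
\end{lemma}
\begin{proof}
Write $\cl(a)$ for the closure of $a$ under $\mathcal F$. Let $\kappa=\cf(\lambda)$, and let $\langle\lambda_i:i<\kappa\rangle$ be an increasing sequence of infinite cardinals cofinal in $\lambda$. For $\alpha<\lambda^+$ and $i<\kappa$ define a function $t_{\alpha,i}$ on $[\lambda_i]^{<\omega}$ by
\[
t_{\alpha,i}(s)=\cl(s\cup\{\alpha\})\cap\lambda_i,
\]
and put $U_\alpha=\{t_{\alpha,i}:i<\kappa\}$. The union of the sets $U_\alpha$ has size at most $\sum_{i<\kappa}2^{\lambda_i}=\lambda$, so we may regard them as subsets of $\lambda$. Let $E$ be the club of $\mathcal F$-closed ordinals in $(\lambda,\lambda^+)$. By Remark \ref{basic}(1), it suffices to find, for each $\beta\in E$, a choice function for $\langle U_\alpha:\alpha\in E\cap\beta\rangle$ with fibers of size at most $\theta$.

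Fix $\alpha<\beta$ in $E$. Let $X_i=X_i(\alpha,\beta)$ be the least subset of $\lambda_i$ which includes $\{\lambda_j:j<i\}$ and includes $t_{\alpha,i}(s)\cup t_{\beta,i}(s)$ for each of its finite subsets $s$. Then $|X_i|\le\theta$, and $X_i$ increases with $i$. The set $X=\bigcup_{i<\kappa}X_i$ is unbounded in $\lambda$. Put
\[
x=\cl(X\cup\{\alpha\}),\qquad y=\cl(X\cup\{\beta\}).
\]
If $\xi\in x\cap\lambda$, then $\xi\in\cl(s\cup\{\alpha\})$ for a finite $s\subseteq X$. For large $i$ we have $s\subseteq X_i$ and $\xi<\lambda_i$, so $\xi\in t_{\alpha,i}(s)\subseteq X_i$. Thus $x\cap\lambda=X$, and likewise $y\cap\lambda=X$. So $x$ and $y$ are comparable. As $\beta\in E$, we have $x\subseteq\beta$, and therefore $x\subseteq y$. Hence there is $i=i(\alpha,\beta)$ with
\[
\alpha\in\cl(X_i(\alpha,\beta)\cup\{\beta\}).
\]
For fixed $\beta$, the set on the right has size at most $\theta$ and depends only on the function $t_{\alpha,i}$, whose domain determines $i$. So $\alpha\mapsto t_{\alpha,i(\alpha,\beta)}$ is the required choice function.
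\end{proof}

\begin{corollary}\label{pres}
Suppose $\cf(\lambda)\le\theta<\lambda$, $\AF_\lambda(\theta)$ fails, and $\mathbb P$ is a $\theta^+$-c.c.\ forcing notion. Then $\mathbb P$ forces $\neg\AF_\lambda(\theta)$. If $\lambda$ is strong limit in the ground model, then $\mathbb P$ also forces $\neg\UB_\lambda$.
\end{corollary}
\begin{proof}
Note that $\mathbb P$ preserves $\lambda$ and $\lambda^+$. In each part we work below a condition forcing the opposite.

Suppose $\langle\dot U_\alpha:\alpha<\lambda^+\rangle$ is forced to witness $\AF_\lambda(\theta)$. Let $U_\alpha$ be the set of possible members of $\dot U_\alpha$, so $|U_\alpha|\le\theta$. Given $\beta$ and a name $\dot t$ for a transversal of the first $\beta$ sets, choose $p_\alpha$ and $\xi_\alpha\in U_\alpha$ with $p_\alpha\Vdash\dot t(\alpha)=\xi_\alpha$. If $\alpha\neq\alpha'$ and $\xi_\alpha=\xi_{\alpha'}$, then $p_\alpha$ and $p_{\alpha'}$ are incompatible. So the fibers of $\alpha\mapsto\xi_\alpha$ have size at most $\theta$, and $\AF_\lambda(\theta)$ holds, a contradiction.

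Suppose $\dot f$ is forced to witness $\UB_\lambda$. Choose functions $f_\xi$, $\xi<\theta$, such that $\{f_\xi(s):\xi<\theta\}$ is the set of possible values of $\dot f(s)$, for each $s\in[\lambda^+]^{<\omega}$. A set closed under all $f_\xi$ is forced to be $\dot f$-closed. So Lemma \ref{code} applies to $\{f_\xi:\xi<\theta\}$, again a contradiction.
\end{proof}

We now give a way of obtaining $\UB_\lambda$ that does not go through $\ADS_\lambda$. Two functions with domain $\theta$ are \emph{eventually different} if they agree only on a bounded subset of $\theta$.

\begin{lemma}\label{hash}
Let $\lambda$ be singular. Suppose that for arbitrarily large regular $\theta<\lambda$ there are $\lambda^+$ pairwise eventually different functions from $\theta$ to $\lambda$. Then $\UB_\lambda$ holds.
\end{lemma}
\begin{proof}
Let $M,N$ be as in Lemma \ref{usu}(2). If their intersections with $\lambda^+$ are incomparable, then by symmetry we may assume that there are $\alpha<\beta<\lambda^+$ with $\alpha\in M\setminus N$ and $\beta\in N$. Let $e\in N$ be an injection from $\beta$ to $\lambda$, and pick $\mu\in M\cap\lambda=N\cap\lambda$ above $e(\alpha)$. Let $(\theta,\langle g_\gamma:\gamma<\lambda^+\rangle)$ be the $\lhd$-least pair such that $\theta\in(\mu,\lambda)$ is regular and the $g_\gamma:\theta\to\lambda$ are pairwise eventually different. This pair belongs to both $M$ and $N$.

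The set $L=\{\gamma<\beta:e(\gamma)<\mu\}$ belongs to $N$, contains $\alpha$, and has size less than $\theta$. As $\theta$ is regular, there is $\xi<\theta$ such that $\gamma\mapsto g_\gamma(\xi)$ is one-to-one on $L$. We may take $\xi\in N$. Then $\xi\in M$, so
\[
\zeta=g_\alpha(\xi)\in M\cap\lambda\subseteq N.
\]
Now $\alpha$ is the unique $\gamma\in L$ with $g_\gamma(\xi)=\zeta$. Hence $\alpha\in N$, a contradiction.
\end{proof}

The branches of length $\theta$ of a tree, viewed as functions from $\theta$ to the tree, are pairwise eventually different. So to verify the hypothesis of Lemma \ref{hash} at $\theta$, it suffices to find a tree of size at most $\lambda$ with $\lambda^+$ such branches.

\section{$\UB_\lambda$ and cardinal arithmetic}\label{zfc}
This section is devoted to our main theorem.

\begin{theorem}\label{thm1}
Let $\lambda$ be a singular cardinal.
\begin{enumerate}
\item If $\lambda$ is strong limit, then the following are equivalent:
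\begin{enumerate}
\item $\UB_\lambda$,
\item $\AF_\lambda$, that is, the negation of clause (e) of \cite[Theorem 3.1]{gs},
\item $\ADS_\lambda$.
\end{enumerate}
\item If $\lambda$ is not strong limit and $2^\mu<2^{<\lambda}$ for all $\mu<\lambda$, then $\UB_\lambda$ holds.
\end{enumerate}
\end{theorem}
\begin{proof}
In part (1), (a) implies (b) by Lemma \ref{code}, and (c) implies (a) by Lemma \ref{usu}. A strong limit $\lambda$ satisfies $\lambda^{<\cf(\lambda)}=\lambda$, so the next claim completes the proof of (1). It uses the standard device of replacing a function by the set of its initial segments.

\begin{claim}\label{ads}
Let $\kappa=\cf(\lambda)$. If $\lambda^{<\kappa}=\lambda$, then $\AF_\lambda$ implies $\ADS_\lambda$.
\end{claim}
\begin{proof}
Let $\langle U_\alpha:\alpha<\lambda^+\rangle$ witness $\AF_\lambda$, and let $u_\alpha:\kappa\to U_\alpha$ be onto. No set occurs $\kappa^+$ times in the sequence, as otherwise some proper initial segment would have no transversal. Passing to a subsequence, we may assume that the $u_\alpha$ are distinct.

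Let $\langle\lambda_i:i<\kappa\rangle$ be increasing and cofinal in $\lambda$. Since $\lambda^{<\kappa}=\lambda$ and $\lambda$ can be split into $\lambda$ unbounded sets, there is an injection $\pi:{}^{<\kappa}\lambda\to\lambda$ such that $\pi(s)\ge\lambda_i$ whenever $s$ has length $i$. Then
\[
A_\alpha=\{\pi(u_\alpha\res i):i<\kappa\}
\]
is unbounded in $\lambda$. We show that these sets witness $\ADS_\lambda$.

Fix $\beta<\lambda^+$ and a transversal $t$ of $\langle U_\alpha:\alpha<\beta\rangle$. For $\alpha<\beta$ choose $i(\alpha)<\kappa$ with $t(\alpha)\in\ran(u_\alpha\res i(\alpha))$, and let
\[
B_\alpha=\{u_\alpha\res i:i(\alpha)\le i<\kappa\}.
\]
If $s\in B_\alpha$ then $t(\alpha)\in\ran(s)$, so each $s$ belongs to $B_\alpha$ for fewer than $\kappa$ many $\alpha$. Consider the graph on $\beta$ in which $\alpha$ and $\alpha'$ are adjacent when $B_\alpha\cap B_{\alpha'}\ne\emptyset$. All its degrees are at most $\kappa$, so its connected components have size at most $\kappa$.

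Enumerate a component as $\langle\alpha_\zeta:\zeta<\zeta_*\rangle$, without repetition and with $\zeta_*\le\kappa$. As $\kappa$ is regular, there is $i'(\alpha_\zeta)\in[i(\alpha_\zeta),\kappa)$ such that
\[
u_{\alpha_\zeta}\res i'(\alpha_\zeta)\ne u_{\alpha_\eta}\res i'(\alpha_\zeta)\quad\text{for all }\eta<\zeta.
\]
Do this for every component. Then the sets $B'_\alpha=\{u_\alpha\res i:i'(\alpha)\le i<\kappa\}$, for $\alpha<\beta$, are pairwise disjoint. Put $g(\alpha)=\sup\{\pi(u_\alpha\res i)+1:i<i'(\alpha)\}$. Then $g(\alpha)<\lambda$ and $A_\alpha\setminus g(\alpha)\subseteq\pi''B'_\alpha$, so $g$ is as required.
\end{proof}

Part (2) follows from Lemma \ref{hash} and the next claim.

\begin{claim}
Under the assumptions of (2), for every $\mu<\lambda$ there are a regular $\theta\in(\mu,\lambda)$ and a tree of size less than $\lambda$ with at least $\lambda^+$ branches of length $\theta$.
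\end{claim}
\begin{proof}
Since $\lambda$ is not strong limit, there is a cardinal $\theta_0\in(\mu,\lambda)$ with $\theta_0\ge\cf(\lambda)$ and $2^{\theta_0}\ge\lambda$. By K\"onig's theorem, $2^{\theta_0}\ge\lambda^+$. Let $\theta_{n+1}$ be the least cardinal with $2^{\theta_{n+1}}>2^{\theta_n}$. By the assumption on $2^{<\lambda}$, all $\theta_n$ are below $\lambda$. So $\sum_n\theta_n\le\lambda<2^{\theta_0}$. Theorem \ref{tree}, with $\chi=\lambda^+$, gives the required tree with $\theta=\theta_n$ for some $n\ge1$.
\end{proof}
This finishes the proof of the theorem.
\end{proof}

Every known failure of $\ADS_\lambda$ at a strong limit cardinal now gives a failure of $\UB_\lambda$. Here are two examples.

\begin{corollary}
Let $\lambda$ be a singular strong limit cardinal. Then $\UB_\lambda$ fails in each of the following cases:
\begin{enumerate}
\item there is a strongly compact cardinal $\kappa$ with $\cf(\lambda)<\kappa<\lambda$,
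\item $\cf(\lambda)=\omega$ and Martin's Maximum holds.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Suppose $\AF_\lambda$ holds, with transversals $t_\beta$ for $\beta<\lambda^+$. Let $D$ be a uniform $\kappa$-complete ultrafilter on $\lambda^+$. For each $\alpha$, the function $\beta\mapsto t_\beta(\alpha)$ is constant on a set in $D$, say with value $t(\alpha)$. Then $t:\lambda^+\to\lambda$ is one-to-one, which is impossible.

(2) Martin's Maximum implies that every stationary subset of $[\lambda^+]^{\aleph_0}$ reflects to a set of size $\aleph_1$ \cite{fms}, and this refutes $\ADS_\lambda$ when $\cf(\lambda)=\omega$ \cite[Section 4]{cfm}.
\end{proof}

\section{$\UB_{\aleph_\omega}$ is consistent with Chang's conjecture}\label{cc}
We now show that none of the clauses (a)--(e) of \cite[Theorem 3.1]{gs} implies $\neg\UB_\lambda$ when the strong limit hypothesis is dropped.

\begin{theorem}\label{thm2}
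If there is a supercompact cardinal, then in some generic extension both $\UB_{\aleph_\omega}$ and $\chang$ hold. In particular, $\UB_{\aleph_\omega}$ does not imply $\ADS_{\aleph_\omega}$.
\end{theorem}

The consistency of $\chang$ was first proved in \cite{levi}. The next lemma adapts the later argument of Hayut \cite{hayut} and Eskew and Hayut \cite[Section 3]{eskew}. The proof in \cite{eskew} uses GCH and the Erd\H os--Rado theorem. We need $2^{\kappa^{+n}}$ to be large for $n\ge1$, so we replace that step by a counting argument.

\begin{lemma}\label{getcc}
Suppose $\kappa$ is supercompact and $2^\kappa<\kappa^{+\omega}$. Then for some infinite cardinal $\mu<\kappa$, the forcing
\[
\mathbb L_\mu=\Col(\omega,\mu)\times\Col(\mu^{++},\kappa)
\]
forces $\chang$.
\end{lemma}
\begin{proof}
Put $\lambda_n=\kappa^{+n}$ and $\lambda=\kappa^{+\omega}$. Each $\mathbb L_\mu$ is a subset of $V_\kappa$, and forces $\mu^+=\aleph_1$, $\lambda=\aleph_\omega$ and $\lambda^+=\aleph_{\omega+1}$. Suppose the lemma is false. By homogeneity, for each $\mu$ there is an $\mathbb L_\mu$-name $\dot F_\mu$ for a function from $[\lambda^+]^{<\omega}$ to $\lambda$, such that the trivial condition forces $\dot F_\mu{}''[X]^{<\omega}$ to be uncountable for every uncountable $X\subseteq\lambda^+$.

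Let $j:V\to M$ have critical point $\kappa$, with $j(\kappa)>\lambda^+$ and ${}^{\lambda^+}M\subseteq M$. Let $(\mathbb L,\dot F)$ be the term of index $\lambda$ in $j(\langle(\mathbb L_\mu,\dot F_\mu):\mu<\kappa\rangle)$. Thus $\mathbb L=\Col(\omega,\lambda)\times\mathbb C$, where $\mathbb C=\Col(\lambda^{++},j(\kappa))^M$. Let $X=j''\lambda^+\in M$.

Work in $M$. There are $\lambda^+$ pairs $(p,t)\in\Col(\omega,\lambda)\times[X]^{<\omega}$, and $\mathbb C$ is closed under descending sequences of length $\lambda^+$. Handling these pairs one at a time, we find $q\in\mathbb C$ such that for every $t\in[X]^{<\omega}$, the set of $p$ for which $(p,q)$ decides $\dot F(t)$ is dense in $\Col(\omega,\lambda)$. Let
\[
Y=\{\xi:(p,q)\Vdash\dot F(t)=\xi\text{ for some }p\in\Col(\omega,\lambda)\text{ and }t\in[X]^{<\omega}\}.
\]
Then $(\emptyset,q)$ forces $\dot F''[X]^{<\omega}\subseteq Y$.

\begin{claim}
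$|Y|\le\lambda$ in $M$.
\end{claim}
\begin{proof}
In $V$, for $s\in[\lambda^+]^{<\omega}$ and $n<\omega$, define $g_{s,n}:V_\kappa\to\lambda_n$ as follows. If $r\in\mathbb L_\mu$ forces $\dot F_\mu(s)=\xi$ and $\xi<\lambda_n$, let $g_{s,n}(\mu,r)=\xi$. All other values are $0$.

Every $t\in[X]^{<\omega}$ has the form $j(s)$, and $j(\lambda)=\sup_nj(\lambda_n)$. Hence every member of $Y$ equals $j(g_{s,n})(\lambda,(p,q))$ for some $s,n,p$. By Hausdorff's formula, there are only $2^\kappa\cdot\lambda_n<\lambda$ functions from $V_\kappa$ to $\lambda_n$. There are $\lambda$ choices for $p$. So $|Y|\le\lambda$ in $V$, and by closure also in $M$.
\end{proof}

Over $M$, the forcing $\mathbb L$ makes $\lambda$ countable and preserves $\lambda^+$. So $(\emptyset,q)$ forces that $X$ is uncountable and $\dot F''[X]^{<\omega}$ is countable. By elementarity, this contradicts the choice of the names $\dot F_\mu$.
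\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
After forcing GCH and then performing Laver's preparation \cite{laver}, we may assume that GCH holds at and above $\kappa$, and that the supercompactness of $\kappa$ is indestructible by $\kappa$-directed closed forcing. Let $\lambda=\kappa^{+\omega}$, and let $V_1$ be an extension by the full support product
\[
\prod_{0<n<\omega}\Add(\kappa^{+n},\lambda^+).
\]
This Easton product preserves cofinalities and is $\kappa^+$-directed closed. So in $V_1$, $\kappa$ is supercompact and $2^\kappa=\kappa^+$. For $\theta=\kappa^{+n}$ with $n\ge1$, the tree $({}^{<\theta}2)^V$ has size $\theta$, and the factor $\Add(\theta,\lambda^+)$ adds $\lambda^+$ branches of length $\theta$ through it.

Now force over $V_1$ with a poset $\mathbb L_\mu$ given by Lemma \ref{getcc}. In the extension, $\lambda=\aleph_\omega$ and $\chang$ holds, so $\ADS_{\aleph_\omega}$ fails by Remark \ref{basic}. As $|\mathbb L_\mu|=\kappa$, all regular cardinals above $\kappa$ remain regular. So the above trees and branches still verify the hypothesis of Lemma \ref{hash}, and $\UB_{\aleph_\omega}$ holds.
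\end{proof}

\section{$\UB_\lambda$ can fail at all singular cardinals}\label{global}
In this section we show that Theorem \ref{thm1} is optimal at every singular cardinal. An \emph{Easton function below $\lambda$} is a non-decreasing function $F$ from the regular cardinals below $\lambda$ to the cardinals, with $\cf(F(\mu))>\mu$ for all $\mu$. A model \emph{realizes} $F$ if it satisfies $2^\mu=F(\mu)$ for all regular $\mu<\lambda$.

\begin{theorem}\label{thm3}
Assume there is a proper class of supercompact cardinals. Then there is a class generic extension $W$ satisfying ZFC and GCH, such that the following hold for every singular cardinal $\lambda$ of $W$ and every Easton function $F\in W$ below $\lambda$.
\begin{enumerate}
\item $\UB_\lambda$ fails in $W$, and in every extension of $W$ by a $\theta^+$-c.c.\ forcing with $\theta<\lambda$.
\item Some cofinality preserving extension of $W$ realizes $F$ and satisfies: $\AF_\lambda$ and $\ADS_\lambda$ fail, and $\UB_\lambda$ holds if and only if $\lambda$ is not strong limit.
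\item If $F$ is eventually constant, then some cofinality preserving extension of $W$ realizes $F$ and satisfies $\neg\UB_\lambda$.
\end{enumerate}
\end{theorem}

The model $W$ is obtained by iterating L\'evy collapses, as in Magidor \cite{magidor}. A similar iteration of class length is used by Lambie-Hanson \cite{lh}. For countable cofinality, the failure of $\ADS_\lambda$ after collapsing a supercompact cardinal to $\aleph_2$ follows from \cite{fms} and \cite{cfm}. A related global result is that of Jakob and Poveda \cite{jp}, who make the approachability property fail at every singular cardinal.

We need two lemmas. For the standard facts on iterations and on lifting embeddings, see \cite{cummings}.

\begin{lemma}\label{closed}
Suppose $\cf(\lambda)\le\theta<\lambda$ and $\mu^\theta\le\lambda$ for all $\mu<\lambda$. Let $\langle U_\alpha:\alpha<\lambda^+\rangle$ be a sequence of subsets of $\lambda$ of size at most $\theta$. Then no $\theta^+$-closed forcing adds a transversal of the whole sequence.
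\end{lemma}
\begin{proof}
Suppose $p$ forces that $\dot t$ is such a transversal, and fix a well-ordering of the forcing. For $\alpha<\lambda^+$ we define $p_{\alpha,\xi}$ by recursion on $\xi\in U_\alpha$. It is the first condition below $p$ and below all $p_{\alpha,\zeta}$, $\zeta\in U_\alpha\cap\xi$, which either forces $\xi\notin\ran(\dot t)$ or decides the value of $\dot t^{-1}(\xi)$. Note that $p_{\alpha,\xi}$ depends only on the set $U_\alpha\cap(\xi+1)$.

The sequence $\langle p_{\alpha,\xi}:\xi\in U_\alpha\rangle$ has a lower bound which decides $\dot t(\alpha)$, say as $\xi$. Then $p_{\alpha,\xi}$ already forces $\dot t^{-1}(\xi)=\alpha$. So $\alpha$ can be recovered from the set $U_\alpha\cap(\xi+1)$. But $\lambda$ has only $\lambda$ bounded subsets of size at most $\theta$, a contradiction.
\end{proof}

\begin{lemma}\label{collapse}
Let $\kappa$ be supercompact and $\tau=\theta^+<\kappa$. Let $V'=V[G][K][g]$, where $G$ is generic for $\Col(\tau,{<}\kappa)$, $K$ is generic over $V[G]$ for a $\kappa$-directed closed forcing $\mathbb R$, and $g$ is generic over $V[G][K]$ for $\Add(\tau,\chi)$, with $\chi=0$ allowed. Suppose that in $V'$ we have $\cf(\lambda)\le\theta<\lambda$ and $\mu^\theta\le\lambda$ for all $\mu<\lambda$. Then $\AF_\lambda(\theta)$ fails in $V'$.
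\end{lemma}
\begin{proof}
Write $\lambda^+$ for $(\lambda^+)^{V'}$, and note that $\lambda>\kappa$. We may assume that the underlying set of $\mathbb R$ is an ordinal. Choose a regular $\eta=\eta^\theta$ above this ordinal and above $\lambda^+$. Let $j:V\to M$ have critical point $\kappa$, with $j(\kappa)>\eta$ and ${}^\eta M\subseteq M$. All the forcings below are $\tau$-closed. So they add no $\theta$-sequences of ordinals, and all such sequences lie in $M$.

We lift $j$ in three steps. First, let $\mathbb C=\Col(\tau,[\kappa,j(\kappa)))$. By the absorption theorem for the L\'evy collapse \cite[Section 14]{cummings}, $\mathbb C$ is equivalent to $\mathbb R\times\mathbb C$ in $M[G]$. So if $H$ is $\mathbb C$-generic over $V[G][K]$, there is an $M$-generic $G^*\subseteq\Col(\tau,{<}j(\kappa))$ extending $G$ with $M[G^*]=M[G][K][H]$. Then $j$ lifts to $j:V[G]\to M[G^*]$.

Second, $j''K$ belongs to $M[G^*]$, is directed, and has size less than $j(\kappa)$. So it has a lower bound $q\in j(\mathbb R)$. Forcing with $j(\mathbb R)$ below $q$, we lift $j$ to $V[G][K]$.

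Third, $j(\Add(\tau,\chi))=\Add(\tau,j(\chi))$, and $j(p)=j''p$ for $p\in\Add(\tau,\chi)$. We copy $g$ to the coordinates in $j''\chi$ and force on the remaining coordinates. This lifts $j$ to $V'$.

Thus we obtain an elementary embedding $j:V'\to M'$ in an extension of $V'$ by
\[
\mathbb S=\big(\mathbb C*(j(\mathbb R)\res q)\big)\times\Add(\tau,j(\chi)\setminus j''\chi).
\]
The forcing $\mathbb S$ is $\tau$-closed in $V[G][K]$. It remains so in $V'$, since $g$ adds no $\theta$-sequences.

Suppose $\vec U=\langle U_\alpha:\alpha<\lambda^+\rangle$ witnesses $\AF_\lambda(\theta)$ in $V'$. The set $j''\lambda^+$ belongs to $M$ and has size less than $j(\kappa)$ there, so $\delta=\sup j''\lambda^+<j(\lambda^+)$. By elementarity, $j(\vec U)\res\delta$ has a transversal $t\in M'$. As $j(U_\alpha)=j''U_\alpha$, the function $\alpha\mapsto j^{-1}(t(j(\alpha)))$ is a transversal of the whole of $\vec U$. It is added by $\mathbb S$, which contradicts Lemma \ref{closed} in $V'$.
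\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\langle\delta_\alpha:\alpha\in{\rm Ord}\rangle$ be the continuous sequence in which $\delta_0=\omega$ and $\delta_{\alpha+1}$ is the least supercompact cardinal above $\delta_\alpha$. Let $\langle\mathbb P_\alpha:\alpha\in{\rm Ord}\rangle$ be the iteration, with inverse limits at all limit ordinals, which at stage $\alpha$ forces with $\Col(\delta_\alpha^+,{<}\delta_{\alpha+1})$ as computed in $V^{\mathbb P_\alpha}$. Let $G$ be generic for the whole iteration, let $G_\alpha$ be its restriction to $\mathbb P_\alpha$, and put $W=V[G]$.

We have $|\mathbb P_\alpha|<\delta_{\alpha+1}$, and the tail of the iteration is $\delta_\alpha^+$-directed closed in $V[G_\alpha]$. It follows in the usual way that $W$ satisfies ZFC, that its infinite cardinals are the $\delta_\alpha$ and their successors, and that $\delta_{\alpha+1}=\delta_\alpha^{++}$ in $W$. Stage $\alpha$ forces GCH at $\delta_\alpha$ and $\delta_\alpha^+$, so $W$ satisfies GCH.

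Work in $W$, and fix $\lambda$ and $F$. Then $\lambda=\delta_\gamma$ for a limit ordinal $\gamma$. Let
\[
\Theta=\{\delta_\alpha:\alpha<\gamma\text{ is a successor ordinal and }\delta_\alpha\ge\cf(\lambda)\}.
\]
This is a set of regular cardinals unbounded in $\lambda$. Let $\mathbb E$ be the Easton product of the forcings $\Add(\mu,F(\mu))$ for regular $\mu<\lambda$. By Easton's theorem \cite[Theorem 15.18]{jech}, $\mathbb E$ preserves cofinalities and realizes $F$. For regular $\theta<\lambda$ it factors as $\mathbb E^{>\theta}\times\mathbb E^{\le\theta}$. Here $\mathbb E^{>\theta}$ is $\theta^+$-directed closed, and $\mathbb E^{\le\theta}$ is $\theta^+$-c.c.\ both in $W$ and after forcing with $\mathbb E^{>\theta}$.

\begin{claim}\label{noaf}
For $\theta\in\Theta$, $\AF_\lambda(\theta)$ fails in $W$ and in every extension of $W$ by $\mathbb E^{>\theta}$.
\end{claim}
\begin{proof}
Let $\theta=\delta_\alpha$, $\tau=\theta^+$ and $\kappa=\delta_{\alpha+1}$. Choose $\beta>\gamma$ with $F\in V[G_\beta]$ and $\delta_\beta>|\mathbb E|+\lambda^+$. By the closure of the tail and Easton's lemma, the iteration from stage $\beta$ on adds no subsets of $\lambda^+$, either to $V[G_\beta]$ or to its extensions by $\mathbb E^{>\theta}$. So we may replace $W$ by $V[G_\beta]$. In both models under consideration $\mu^\theta<\lambda$ for all $\mu<\lambda$, by GCH in $W$ and the closure of $\mathbb E^{>\theta}$.

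In $V[G_\alpha]$ the cardinal $\kappa$ is supercompact, because $|\mathbb P_\alpha|<\kappa$. We apply Lemma \ref{collapse} over this model. For the first assertion, take $\mathbb R=\mathbb P_\beta/G_{\alpha+1}$ and $\chi=0$. For the second, note that $\mathbb E^{>\theta}=\mathbb E^{>\tau}\times\Add(\tau,F(\tau))$, and that $\mathbb E^{>\tau}$ is $\kappa$-directed closed since $\kappa=\tau^+$. So take $\mathbb R=(\mathbb P_\beta/G_{\alpha+1})*\mathbb E^{>\tau}$ and $\chi=F(\tau)$.
\end{proof}

We can now verify the three clauses.

(1) As $\Theta$ is unbounded in $\lambda$, we may assume $\theta\in\Theta$. Since $\lambda$ is strong limit in $W$, the assertion follows from Claim \ref{noaf} and Corollary \ref{pres}.

(2) Force with $\mathbb E$, and pick $\theta\in\Theta$. By Claim \ref{noaf}, and Corollary \ref{pres} applied to $\mathbb E^{\le\theta}$, the principle $\AF_\lambda(\theta)$ fails in the extension. So $\AF_\lambda$ and $\ADS_\lambda$ fail as well. If $\lambda$ is strong limit there, then $\UB_\lambda$ fails by Theorem \ref{thm1}. Otherwise $F(\mu)\ge\lambda^+$ for all large regular $\mu<\lambda$. For each such $\mu$, the tree $({}^{<\mu}2)^W$ has size $\mu$, and $\Add(\mu,F(\mu))$ adds at least $\lambda^+$ branches of length $\mu$ through it. So $\UB_\lambda$ holds by Lemma \ref{hash}.

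(3) Choose $\theta\in\Theta$ such that $F$ has constant value $\nu$ from $\theta$ on, and force with $\mathbb E^{\le\theta}$. This preserves cofinalities and gives $2^\mu=F(\mu)$ for regular $\mu\le\theta$. Let $\mu\in(\theta,\lambda)$ be regular. Then $\cf(\nu)>\mu$, so $\nu^\mu=\nu$ in $W$. As $\mathbb E^{\le\theta}$ is $\theta^+$-c.c.\ and has size $\nu$, counting nice names gives $2^\mu=\nu$ in the extension. So $F$ is realized, and $\UB_\lambda$ fails by (1).
\end{proof}

\begin{remark}
Clause (2) shows that the strong limit hypothesis in Theorem \ref{thm1}(1) cannot be replaced by any weaker condition on the Easton function. Clauses (2) and (3) show the same for the hypothesis of Theorem \ref{thm1}(2). When the continuum function is eventually constant below $\lambda$, we have shown that it does not decide $\UB_\lambda$, even together with $\neg\ADS_\lambda$. We do not have a combinatorial equivalent of $\UB_\lambda$ in that case.
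\end{remark}

Combining Theorem \ref{thm3}(1) with Lemma \ref{usu}(1), we obtain the following.

\begin{corollary}
Relative to a proper class of supercompact cardinals, it is consistent with GCH that for every uncountable cardinal $\lambda$, $\UB_\lambda$ holds if and only if $\lambda$ is regular.
\end{corollary}

\end{document}
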